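\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\bfu{\mathbf{u}}
\def\bfv{\mathbf{v}}
\def\bfi{\mathbf{i}}
\def\Z{\mathbb{Z}}

\begin{document}
\title{Balanced diagonals in frequency squares with few colours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cavenagh and Mammoliti extended Ryser's conjecture to frequency squares. They conjectured that if each of $m$ colours occurs $\lambda$ times in every row and column of an array of order $n=m\lambda$, and $(m-1)\lambda$ is even, then some diagonal contains each colour exactly $\lambda$ times. They proved this for $m\le 3$. We prove it for all large $n$ and all $m\le \sqrt n/100$. We also show that every frequency square of large odd order with at most $n^{1/6}/25$ colours has a balanced diagonal, whatever the frequencies are. Both results come from one structural theorem, proved by lattice-based absorption.
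\end{abstract}

\maketitle

\section{Introduction}

A \emph{frequency square} of order $n$ and \emph{type} $(\lambda_1,\dots,\lambda_m)$ is an $n\times n$ array $L$ with entries in $[m]$, in which each $i$ occurs exactly $\lambda_i\ge1$ times in every row and every column. We call the entries \emph{colours}, and write $L(x,y)$ for the colour in row $x$ and column $y$. A \emph{partial diagonal} is a set of cells no two of which share a row or a column, and a \emph{diagonal} is a partial diagonal with $n$ cells. A diagonal is \emph{balanced} if it has exactly $\lambda_i$ cells of colour $i$ for every $i$. When all frequencies equal $1$, the array is a \emph{Latin square}, its entries are called \emph{symbols}, and a balanced diagonal is a \emph{transversal}.

Ryser \cite{Ryser} conjectured in 1967 that every Latin square of odd order has a transversal. This is the best known open problem on Latin squares; see the survey \cite{Wanless}. Keevash, Pokrovskiy, Sudakov and Yepremyan \cite{KPSY} found partial transversals of size $n-O(\log n/\log\log n)$, and Montgomery \cite{Mon} found partial transversals of size $n-1$ for all large $n$. The last cell is a different matter, because there are algebraic obstructions to it, and a proof has to use the parity of $n$ to exclude them.

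\subsection{Balanced diagonals}
By K\"onig's theorem, the cells of colour $i$ in a frequency square split into $\lambda_i$ diagonals. Giving each of these its own symbol produces a Latin square, which we call a \emph{refinement} of $L$. Thus a frequency square is a Latin square whose symbols have been grouped into $m$ classes. Montgomery's theorem shows that every large frequency square has a diagonal that is balanced except for at most one cell. Related questions for arbitrary colourings of $K_{n,n}$, where an additive error is allowed, were studied by Aharoni, Alon, Berger, Chudnovsky, Kotlar, Loebl and Ziv \cite{Fair}.

For exact balance, Cavenagh and Mammoliti proposed the following statement. Its case $\lambda=1$ is Ryser's conjecture.

\begin{conjecture}\cite{CM}\label{conj}
Let $L$ be a frequency square with $m$ colours, each of frequency $\lambda$. If $(m-1)\lambda$ is even, then $L$ has a balanced diagonal.
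\end{conjecture}

They proved Conjecture \ref{conj} for $m\le3$ and obtained partial results for larger $m$. To our knowledge it was not known for any $m\ge4$, even with $\lambda$ large. We prove it for every $m$ once $\lambda$ exceeds an absolute constant times $m$.

\begin{theorem}\label{thm:equal}
There is $n_0$ such that the following holds. Let $L$ be a frequency square of order $n\ge n_0$ with $m$ colours, each of frequency $\lambda\ge 10^4m$. If $(m-1)\lambda$ is even, then $L$ has a balanced diagonal.
\end{theorem}

The condition $\lambda\ge10^4m$ is the same as $m\le\sqrt n/100$. We do not settle the conjecture for smaller $\lambda$. For odd orders we can also allow arbitrary frequencies.

\begin{theorem}\label{thm:odd}
There is $n_0$ such that every frequency square of odd order $n\ge n_0$ with at most $n^{1/6}/25$ colours has a balanced diagonal.
\end{theorem}

Equivalently, for any partition of the symbols of a large Latin square of odd order into at most $n^{1/6}/25$ classes, some diagonal meets each class exactly as often as a transversal would. Ryser's conjecture is the same statement for the partition into singletons.

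Both theorems follow from a structural theorem (Theorem \ref{thm:main}), which reduces the problem to one equation in an abelian group of order at most $m$. We prove it with the lattice-based absorbing method of Han \cite{Han}, and we adapt the notion of a solution from Keevash, Knox and Mycroft \cite{KKM}. Gadgets that exchange one colour for another, and the algebraic structure carried by classes of exchangeable colours, appear in \cite{Mon}. We also use a technical theorem of that paper, in a form given in \cite{BMMP}.

\subsection{Divisibility barriers}
The parity condition in Conjecture \ref{conj} is needed because of the following standard construction; see \cite{CM,Wanless}.

\begin{construction}\label{con}
Let $q$ be an even divisor of $n$ with $n/q$ odd. Take maps $\alpha$, $\beta$ and $\varphi$ from the rows, the columns and the colours to $\Z_q$. Suppose that each element of $\Z_q$ labels $n/q$ rows, $n/q$ columns, and colours of total frequency $n/q$. Let $L$ be a frequency square with $\varphi(L(x,y))=\alpha(x)+\beta(y)$ for all $x,y$.
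\end{construction}

The row labels sum to $q/2$ in $\Z_q$, and so do the column labels. Hence the values of $\varphi$ on any diagonal sum to $0$, whereas on a balanced diagonal they would sum to $q/2$. Taking $q=m$ gives a square with no balanced diagonal whenever $m$ is even and $\lambda$ is odd.

An obstruction of this kind can survive when the rule $\varphi=\alpha+\beta$ is broken in some rows, as the Latin squares of Cavenagh and Wanless \cite{CW} show. Our structural theorem therefore allows exceptional rows and columns. In the range of Theorem \ref{thm:equal}, we show that every square without a balanced diagonal obeys such a rule outside $32m$ rows and columns (Theorem \ref{thm:stab}).

\section{The main structural theorem}

Throughout, $L$ is a frequency square of order $n$ and type $(\lambda_1,\dots,\lambda_m)$, where $\lambda_1$ is the largest frequency. A colour $i$ is \emph{common} if $\lambda_i\ge1000m$, and \emph{rare} otherwise. We use the same words for cells of these colours. Let $I$ be the set of common colours, and let $t$ be the sum of the frequencies of the rare colours. We assume that
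\begin{equation}\label{eq:hyp}
m+t\le\sqrt n/100 .
\end{equation}
Then $\lambda_1\ge n/m\ge10^4(m+t)$, so $1\in I$. A \emph{line} is a row or a column.

\begin{definition}
A \emph{labelling} of $L$ consists of
\begin{enumerate}[(i)]
\item a set $S$ of at most $32m$ lines, called \emph{special}, the other lines being \emph{ordinary};
\item an abelian group $G$ and a surjection $\varphi\colon I\to G$;
\item maps $\alpha$ and $\beta$ from the ordinary rows and the ordinary columns to $G$,
\end{enumerate}
such that $\varphi(L(x,y))=\alpha(x)+\beta(y)$ for every common cell $(x,y)$ with $x$ and $y$ ordinary.
\end{definition}

In particular $|G|\le m$. The next definition describes the part of a balanced diagonal that a labelling does not control.

\begin{definition}
A partial diagonal $D$ is a \emph{solution} for a labelling if
\begin{enumerate}[(i)]
\item $D$ meets every special line and has exactly $\lambda_i$ cells of each rare colour $i$;
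\item every cell of $D$ is rare or lies in a special line;
\item with $x$ and $y$ running over the rows and the columns that $D$ misses,
\begin{equation}\label{eq:sol}
\sum_x\alpha(x)+\sum_y\beta(y)+\sum_{\substack{e\in D\\ e\text{ common}}}\varphi(L(e))=\sum_{i\in I}\lambda_i\varphi(i).
\end{equation}
\end{enumerate}
\end{definition}

A solution has at most $32m+t$ cells, of which at most $32m$ are common. For any labelling, the rare cells of a balanced diagonal together with its cells in special lines form a solution. Our structural theorem is a converse for one well-chosen labelling.

\begin{theorem}\label{thm:main}
Suppose that $n$ is sufficiently large and \eqref{eq:hyp} holds. Then there are a labelling of $L$ and a set $R$ of at most $16m$ ordinary lines such that every solution avoiding $R$ is contained in a balanced diagonal.
\end{theorem}

We will also need the labels to be almost equidistributed. For $g\in G$, let $\nu_X(g)$ and $\nu_Y(g)$ be the numbers of ordinary rows and ordinary columns with label $g$. Let $\nu(g)$ be the total frequency of the common colours with label $g$. We write $\|\cdot\|$ for the $\ell_1$-norm of a function on $G$.

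\begin{lemma}\label{lem:equi}
For any labelling, with $s=|S|$, we have $\|\nu-\nu(\cdot+g)\|\le4(s+t)$ for all $g\in G$. Moreover, each of $\nu,\nu_X,\nu_Y$ is within $6(s+t)$ in norm of the constant function $n/|G|$.
\end{lemma}

\begin{proof}
Fix an ordinary row $x$. The function $\nu$ counts its common cells according to $\varphi(L(x,y))$. The function $\nu_Y(\cdot-\alpha(x))$ counts its cells in ordinary columns according to $\alpha(x)+\beta(y)$. The two values agree for cells of both kinds, so
\[
\|\nu-\nu_Y(\cdot-\alpha(x))\|\le s+t .
\]
Likewise $\|\nu-\nu_X(\cdot-\beta(y))\|\le s+t$ for every ordinary column $y$. Hence translation by $\alpha(x)-\alpha(x')$ or by $\beta(y)-\beta(y')$ moves $\nu$ by at most $2(s+t)$.

Every common colour has frequency greater than $s$, so it occurs in a cell whose lines are both ordinary. As $\varphi$ is onto, every $g\in G$ has the form $\alpha(x)-\alpha(x')+\beta(y)-\beta(y')$. This gives the first assertion. Averaging over $g$ gives $\|\nu-(n-t)/|G|\,\|\le4(s+t)$, and the second assertion follows.
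\end{proof}

Let us outline the proof of Theorem \ref{thm:main}. Exchanging the two diagonals of a $2\times2$ subarray changes the colour counts by a vector in $\Z^I$. The group $G$ will be the group of zero-sum vectors modulo the changes available outside $S$. We build an absorber with $O(m)$ cells that can trade any common colour for any other with the same label. We then extend the union of the absorber and a solution to a partial diagonal with $n-1$ cells that overuses no colour. Equation \eqref{eq:sol} forces the remaining error to be one that the absorber can remove.

Section 3 contains the proof of Theorem \ref{thm:main}. We find solutions for equal frequencies in Section 4 and for odd orders in Section 5, and we close with some remarks.

\section{Proof of the structural theorem}

\subsection{Tools}
A digraph is \emph{properly coloured} if arcs with the same head, or with the same tail, have different colours. The following is a special case of a theorem that Bowtell, Montgomery, M\"uyesser and Pokrovskiy derived from \cite{Mon}. It consists of their statements RBS and SPC with $p=1/2$ and $\varepsilon=n^{-1/4}$.

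\begin{theorem}\cite[Section 2.3]{BMMP}\label{thm:RBS}
Let $\varepsilon=n^{-1/4}$. Let $\Gamma$ be a properly coloured loopless digraph in which the number of vertices, every in-degree, every out-degree and the number of arcs of each colour all lie in $[(1-\varepsilon)n,(1+\varepsilon)n]$. Put each vertex in $A$ or in $B$, and each colour in or out of $C$, independently and uniformly at random. Then with probability $1-o(1)$ the following holds.

Let $A',B'$ be disjoint vertex sets of equal size, and let $C'$ be a set of colours, with $|A\triangle A'|,|B\triangle B'|,|C\triangle C'|\le\varepsilon n$. Then the arcs from $A'$ to $B'$ with colours in $C'$ contain
\begin{enumerate}[(i)]
\item a rainbow matching of size $|A'|-1$, if $|C'|\ge|A'|$;
\item a rainbow matching of size $|A'|$, if $|C'|\ge|A'|+100$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:ext}
Let $n$ be sufficiently large and $r\le n^{2/3}$. In a Latin square of order $n$, forbid any $r$ rows, $r$ columns and $r$ symbols. Then there is a partial diagonal with $n-r-1$ cells and distinct symbols that avoids everything forbidden.
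\end{lemma}

\begin{proof}
If $n-r$ is odd, select one allowed cell and forbid its row, column and symbol. So we may assume that $n'=n-r$ is even and $r\le n^{2/3}+1$.

Identify the allowed rows with the allowed columns by a uniformly random bijection. A given symbol occurs in at least $k$ cells of the form $(x,x)$ with probability at most $1/k!$. So we can fix a bijection for which every symbol occurs in at most $\log n$ such cells. Let $\Gamma$ have an arc from $x$ to $y\ne x$, coloured by the symbol in $(x,y)$, whenever that symbol is allowed. Then $\Gamma$ satisfies the hypotheses of Theorem \ref{thm:RBS}.

Let $\overline C$ be the set of allowed symbols outside $C$. The triples $(A,B,C)$ and $(B,A,\overline C)$ have the same distribution. By Chernoff's bound, we can fix an outcome in which both satisfy the conclusion of the theorem and $|A|$, $|C|$ are within $n^{2/3}$ of $n'/2$. Moving at most $n^{2/3}$ vertices gives a partition into sets $A',B'$ of size $n'/2$. Adjust $C$ similarly to a set $C'$ of size $n'/2+100$.

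By (ii) there is a rainbow matching of size $n'/2$ from $A'$ to $B'$ with colours in $C'$. The $n'/2$ colours that it does not use form a set within $\varepsilon n$ of $\overline C$. By (i) they give a rainbow matching of size $n'/2-1$ from $B'$ to $A'$. The cells corresponding to these two matchings are as required.
\end{proof}

Let $\bfu_i$ be the unit vector of colour $i$. The \emph{index vector} of a set $M$ of cells is $\bfi(M)=\sum_{e\in M}\bfu_{L(e)}$.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
Suppose that $n$ is sufficiently large and \eqref{eq:hyp} holds. Then there are a labelling of $L$ and a set $R$ of at most $16m$ ordinary lines with the following property.

Let $W\supseteq S$ be a set of at most $64m+2t$ lines that is disjoint from $R$. Then there is a partial diagonal $A$ of at most $520m$ common cells, avoiding $W$, such that whenever $i,j,i',j'\in I$ satisfy $\varphi(i)=\varphi(j)$ and $\varphi(i')=\varphi(j')$, there is a partial diagonal $A^*$ with the same rows and columns as $A$ and with
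\[
\bfi(A^*)=\bfi(A)+(\bfu_j-\bfu_i)+(\bfu_{j'}-\bfu_{i'}).
\]
\end{lemma}

We first deduce the structural theorem, and then prove the Absorbing Lemma.

\subsection{Proof of Theorem \ref{thm:main}}
Take the labelling and the set $R$ from Lemma \ref{lem:abs}, and let $D$ be a solution avoiding $R$. Let $W$ be the set of lines that $D$ meets, and let $A$ be the partial diagonal given by the lemma. Then $D\cup A$ is a partial diagonal with $r\le552m+t\le n^{2/3}$ cells. It has exactly $\lambda_i$ cells of each rare colour $i$, and at most $552m<\lambda_i$ cells of each common colour $i$.

Fix a refinement of $L$. Forbid the rows and columns of $D\cup A$. For each colour $i$, also forbid as many of its $\lambda_i$ symbols as there are cells of colour $i$ in $D\cup A$. Lemma \ref{lem:ext} gives a partial diagonal $M$ of common cells such that $D\cup A\cup M$ is a partial diagonal with $n-1$ cells and
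\[
\bfi(D\cup A\cup M)=\sum_{i\in[m]}\lambda_i\bfu_i-\bfu_j
\]
for some $j\in I$. Let $x$ and $y$ be the uncovered row and column. Both are ordinary.

All cells of $A\cup M$ are common and have ordinary lines. So the left side of \eqref{eq:sol} equals
\[
\alpha(x)+\beta(y)+\sum_{\substack{e\in D\cup A\cup M\\ e\text{ common}}}\varphi(L(e))
=\alpha(x)+\beta(y)+\sum_{i\in I}\lambda_i\varphi(i)-\varphi(j).
\]
It follows that $\alpha(x)+\beta(y)=\varphi(j)$.

The cell $(x,y)$ may be rare, so we do not use it. By Lemma \ref{lem:equi}, the number of ordinary rows with label $\alpha(x)$ is at least
\[
n/m-6(32m+t)>r+1+2t .
\]
Hence there is a cell $(x',y')\in M$ such that $\alpha(x')=\alpha(x)$ and both $(x',y)$ and $(x,y')$ are common. Put $i=L(x',y)$, $i'=L(x,y')$ and $j'=L(x',y')$. Then $\varphi(i)=\varphi(j)$ and $\varphi(i')=\varphi(j')$. Replacing $(x',y')$ by $(x',y)$ and $(x,y')$ gives a diagonal with index vector
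\[
\sum_{k\in[m]}\lambda_k\bfu_k-(\bfu_j-\bfu_i)-(\bfu_{j'}-\bfu_{i'}).
\]
Replacing $A$ by $A^*$ now gives a balanced diagonal containing $D$. \qed

\subsection{The lattice of switches}
A \emph{rectangle} is a tuple $(x,x',y,y')$ of two distinct rows and two distinct columns whose four cells are common. Its \emph{on} cells are $(x,y)$ and $(x',y')$, and its \emph{off} cells are $(x,y')$ and $(x',y)$. Its \emph{vector} is the index vector of the on cells minus that of the off cells. Rectangles are \emph{disjoint} if they share no line.

A \emph{switch} is a possibly empty set of pairwise disjoint rectangles, and its vector is the sum of their vectors. Exchanging $y$ and $y'$ in every rectangle \emph{reverses} a switch and negates its vector.

\begin{lemma}\label{lem:red}
For all $a,b,c\in I$ there is a colour $[a,b,c]\in I$ such that
\[
\bfv(a,b,c):=\bfu_a-\bfu_b+\bfu_c-\bfu_{[a,b,c]}
\]
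has the following property. For every set $U$ of at most $n/(8m)$ lines, it is the vector of a switch that has at most two rectangles and avoids $U$.
\end{lemma}

\begin{proof}
Suppose first that $b=1$ or $c=1$. We show that at most one rectangle is needed, and that any set of fewer than $n/(4m)$ lines can be avoided. If $a=b$ or $b=c$, put $[a,b,c]=c$ or $a$ respectively, and use the empty switch.

Otherwise choose a row $x$, and then in turn $y,x',y'$ with
\[
L(x,y)=a,\qquad L(x',y)=b,\qquad L(x',y')=c,
\]
each uniformly among its possible values. Then $x\ne x'$ and $y\ne y'$. Each of $x,x'$ is a uniformly distributed row, and each of $y,y'$ is a uniformly distributed column.

Given $x$ and $y$, any fixed column equals $y'$ with probability at most $1/\lambda_1$. This is clear if $c=1$. If $b=1$, the probability is at most $(\lambda_c/\lambda_1)(1/\lambda_c)$. Row $x$ has $t$ rare cells, so $(x,y')$ is rare with probability at most $t/\lambda_1\le1/2$. Hence some common colour equals $L(x,y')$ with probability at least $1/(2m)$, and we let $[a,b,c]$ be such a colour. The tuple $(x,x',y,y')$ meets a given set of fewer than $n/(4m)$ lines with probability less than $1/(2m)$. So a suitable rectangle exists.

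For the remaining triples put $l=[a,b,1]$ and $[a,b,c]=[l,1,c]$. Then $\bfv(a,b,c)=\bfv(a,b,1)+\bfv(l,1,c)$. We choose the two rectangles one after the other, which is possible because $n/(8m)+4<n/(4m)$.
\end{proof}

We call the vectors $\pm\bfv(a,b,c)$ \emph{elementary}, and let $\Lambda_0$ be the lattice that they generate. Let $\Lambda_{\max}$ be the lattice of vectors in $\Z^I$ with coordinate sum zero. Define
\[
G_0=\Lambda_{\max}/\Lambda_0,\qquad \varphi_0(i)=\bfu_i-\bfu_1+\Lambda_0\quad(i\in I).
\]
We have $\varphi_0(1)=0$ and $\varphi_0([a,b,c])=\varphi_0(a)-\varphi_0(b)+\varphi_0(c)$, so the image of $\varphi_0$ is a subgroup. It also generates $G_0$. Thus $\varphi_0$ is onto and $|G_0|\le m$.

Let $d(i,j)$ be the least number of elementary vectors with sum $\bfu_i-\bfu_j$. It is finite exactly when $\varphi_0(i)=\varphi_0(j)$. The next lemma is what keeps the size of the absorber linear in $m$.

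\begin{lemma}\label{lem:forest}
There is a forest $T$ on $I$ whose components are the fibres of $\varphi_0$ and which satisfies $\sum_{ij\in E(T)}d(i,j)\le29m$.
\end{lemma}

\begin{proof}
Let $\sim_r$ be the equivalence relation on $I$ generated by the pairs with $d(i,j)\le r$, and let $k_r$ be its number of classes. For fixed $a,b\in I$ we have $d([i,a,b],[j,a,b])\le d(i,j)+2$. Therefore
\begin{equation}\label{eq:shift}
i\sim_rj\quad\Longrightarrow\quad[i,a,b]\sim_{r+2}[j,a,b].
\end{equation}

\begin{claim}\label{clm:half}
If $\sim_{r+2}$ and $\sim_{r+4}$ differ, then $k_{r+5}\le k_r/2$.
\end{claim}

Choose $a,b$ with $d(a,b)\le r+4$ and $a\not\sim_{r+2}b$. Given $i\in I$, put $j=[i,a,b]$, so that $d(i,j)\le r+5$. Suppose that $i\sim_rj$. Then $[i,i,a]\sim_{r+2}[j,i,a]$ by \eqref{eq:shift}. But $d([i,i,a],a)\le1$ and $d([j,i,a],b)\le2$, so $a\sim_{r+2}b$, a contradiction. Thus every class of $\sim_{r+5}$ contains at least two classes of $\sim_r$, which proves the claim.

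\begin{claim}\label{clm:stable}
If $r\ge3$ and $\sim_{r+2}$ equals $\sim_{r+4}$, then its classes are the fibres of $\varphi_0$.
\end{claim}

By \eqref{eq:shift}, each map $i\mapsto[i,a,b]$ induces a map on the classes. Let $\tau_a$ be induced by $i\mapsto[i,1,a]$. Each application of this map adds $\bfu_a-\bfu_1$ and one elementary vector to the unit vector of the colour. Colours at distance at most $5$ lie in the same class. It follows that $\tau_a$ is a bijection, with inverse induced by $i\mapsto[i,a,1]$, and that the maps $\tau_a$ commute. So $\Z^I$ acts on the classes, with $\bfu_a$ acting as $\tau_a$.

The vector $\bfv(a,b,c)$ acts as a composition of four such maps or inverses, which moves every colour by distance at most $5$. Hence $\Lambda_0$ acts trivially. On the other hand, $\bfu_j-\bfu_i$ sends the class of $i$ to the class of $j$. So $\varphi_0(i)=\varphi_0(j)$ implies $i\sim_{r+2}j$. The converse is clear, and the claim follows.

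Put $r_p=3+5p$, and let $P$ be the least $p\ge0$ for which $\sim_{r_p+2}$ equals $\sim_{r_p+4}$. By Claim \ref{clm:half}, $P$ exists and $k_{r_p}\le m2^{-p}$ for all $p\le P$. Start with a forest of edges of length at most $3$ whose components are the classes of $\sim_3$. For $p=0,\dots,P$, add at most $k_{r_p}$ edges of length at most $8+5p$ to obtain a forest whose components are the classes of $\sim_{r_{p+1}}$. By Claim \ref{clm:stable}, the final components are the fibres of $\varphi_0$. The total length is at most
\[
3m+m\sum_{p\ge0}(8+5p)2^{-p}=29m. \qedhere
\]
\end{proof}

\subsection{Proof of the Absorbing Lemma}
The \emph{value} of a rectangle is the image of its vector in $G_0$. For a set $S$ of lines, let $H(S)$ be the subgroup of $G_0$ generated by the values of the rectangles that avoid $S$.

For a subgroup $H$ of $G_0$, an \emph{$H$-tree} consists of an enumeration $h_0=0,h_1,\dots,h_{|H|-1}$ of $H$ and of disjoint rectangles $Q_1,\dots,Q_{|H|-1}$. We require that, for each $p\ge1$, the value of $Q_p$ is $h_p-h_{p'}$ for some $p'<p$.

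\medskip
\noindent\emph{Step 1. The sets $S$ and $R$.}
Start with $S=\emptyset$, and put $H=H(S)$. Try to build four $H$-trees one after another, adding one rectangle at a time, so that all the rectangles are disjoint and avoid $S$.

Suppose that this fails. Let $U$ be the set of lines used so far, so that $|U|\le16|H|$. The elements reached by the unfinished tree form a proper subset of $H$. This subset contains $0$ and is closed under adding the value of any rectangle that avoids $S\cup U$. Hence $H(S\cup U)$ is a proper subgroup of $H$. In this case we replace $S$ by $S\cup U$ and start again.

The order of $H$ at least halves at each restart, and the attempt succeeds when $H$ is trivial. So we end with a set $S$ of at most $16(m+m/2+\cdots)=32m$ lines and with four $H$-trees avoiding $S$, where $H=H(S)$. Let $R$ be the set of lines of these trees. Then $|R|\le16m$.

\medskip
\noindent\emph{Step 2. The labelling.}
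Let $G=G_0/H$, and let $\varphi$ be the composition of $\varphi_0$ with the quotient map. Every rectangle avoiding $S$ has value in $H$. So for ordinary rows $x,x'$, the difference $\varphi(L(x,y))-\varphi(L(x',y))$ is the same for all ordinary columns $y$ in which both cells are common. Call it $\Delta(x,x')$.

Since $32m+3t<n$, any three rows have common cells in a single ordinary column. Hence $\Delta(x,x')+\Delta(x',x'')=\Delta(x,x'')$. Fix an ordinary row $x_0$ and put $\alpha(x)=\Delta(x,x_0)$. For an ordinary column $y$, the element $\varphi(L(x,y))-\alpha(x)$ is then the same for all ordinary rows $x$ with $(x,y)$ common. We call it $\beta(y)$. This defines a labelling.

\medskip
\noindent\emph{Step 3. The absorber.}
Let $W$ be as in the lemma. For $i\in I$ choose $\rho(i)\in I$ with $\varphi(\rho(i))=\varphi(i)$, in such a way that $\rho(i)$ depends only on $\varphi(i)$. Put $\pi(i)=[i,\rho(i),1]$, so that $\varphi_0(\pi(i))\in H$.

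Using two of the four $H$-trees, we form a family $\mathcal F$ of switches of the following three kinds.
\begin{enumerate}[(a)]
\item For each $i\in I$, take switches with vectors $\bfv(i,\rho(i),1)$ and $-\bfv(i,\rho(i),1)$.
\item For each edge $ij$ of the forest $T$ of Lemma \ref{lem:forest}, take switches with vectors $\bfu_j-\bfu_i$ and $\bfu_i-\bfu_j$. Each is assembled from $d(i,j)$ elementary vectors.
\item Let $Q_p$ be a rectangle of one of the two trees, with vector $\bfu_a-\bfu_b+\bfu_c-\bfu_l$ and value $h_p-h_{p'}$. Choose $i$ with $\varphi_0(i)=h_{p'}$, and put $i^*=[i,b,a]$ and $j=[i^*,l,c]$. Then $\varphi_0(j)=h_p$. Together with switches for $-\bfv(i,b,a)$ and $-\bfv(i^*,l,c)$, the rectangle $Q_p$ forms a switch with vector $\bfu_j-\bfu_i$. We take this switch if $Q_p$ is in the first tree, and its reverse if $Q_p$ is in the second.
\end{enumerate}
By Lemmas \ref{lem:red} and \ref{lem:forest}, the family needs at most $4m+116m+10m=130m$ rectangles. Form a second family $\mathcal F'$ in the same way from the other two trees.

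The two families together have at most $1040m$ lines, including those of $R$. By \eqref{eq:hyp},
\[
|W|+1040m\le1104m+2t\le n/(8m).
\]
So Lemma \ref{lem:red} lets us choose the switches for the elementary vectors greedily, with all the rectangles disjoint and avoiding $W$. Let $A$ consist of all the off cells of both families. Then $|A|\le520m$.

\medskip
\noindent\emph{Step 4. Absorbing.}
Regard a switch of kind (b) or (c) in $\mathcal F$ with vector $\bfu_j-\bfu_i$ as an arc from $i$ to $j$. The digraph that these arcs induce on $\varphi_0^{-1}(H)$ is strongly connected. Indeed, the arcs in (b) make each fibre strongly connected, the first tree leads from the fibre of $0$ to every other fibre, and the second tree leads back.

Now let $i\ne j$ satisfy $\varphi(i)=\varphi(j)$, and put $\rho=\rho(i)=\rho(j)$. Then
\[
\bfu_j-\bfu_i=\bfv(j,\rho,1)-\bfv(i,\rho,1)+(\bfu_{\pi(j)}-\bfu_{\pi(i)}).
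\]
The last term is the sum of the vectors along a directed path from $\pi(i)$ to $\pi(j)$. So $\bfu_j-\bfu_i$ is the sum of the vectors of distinct switches in $\mathcal F$. For $i=j$ this holds with the empty sum. In the same way $\bfu_{j'}-\bfu_{i'}$ is the sum of the vectors of distinct switches in $\mathcal F'$. Replacing the off cells of all these switches by their on cells turns $A$ into the required $A^*$. \qed

\section{Equal frequencies}

We prove the following strengthening of Theorem \ref{thm:equal}.

\begin{theorem}\label{thm:stab}
Let $n$ be sufficiently large, and let $L$ have $m$ colours, each of frequency $\lambda\ge10^4m$. Suppose that $L$ has no balanced diagonal. Then $\lambda$ is odd and $m$ is even.

Moreover, let $q$ be the largest power of $2$ dividing $m$. Then there are maps $\alpha,\beta,\varphi$ from the rows, columns and colours to $\Z_q$ such that $\varphi$ takes each value $m/q$ times and $\varphi(L(x,y))=\alpha(x)+\beta(y)$ outside some set of at most $32m$ lines.
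\end{theorem}

\begin{proof}
Here $t=0$ and \eqref{eq:hyp} holds. Take the labelling and the set $R$ from Theorem \ref{thm:main}. Put $h=n/|G|$ and $\sigma=\sum_{g\in G}g$.

The values of $\nu$ are multiples of $\lambda$, and $\lambda>4|S|$. By Lemma \ref{lem:equi}, $\nu$ is therefore constant and equal to $h$. In particular, every fibre of $\varphi$ has $m/|G|$ colours, and the right side of \eqref{eq:sol} is $h\sigma$.

For an ordinary row $x$ and any column $y$, put $\beta_x(y)=\varphi(L(x,y))-\alpha(x)$. This equals $\beta(y)$ when $y$ is ordinary. Since $\nu$ is constant, $\beta_x$ takes each value exactly $h$ times, so
\begin{equation}\label{eq:row}
\sum_{y\text{ ordinary}}\beta(y)+\sum_{y\text{ special}}\beta_x(y)=h\sigma .
\end{equation}
We want to reproduce the values $\beta_x(y)$ on the special columns using distinct rows.

Let $X'$ be the set of ordinary rows outside $R$. For $x\in X'$ and a special column $y$, put
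\[
X_y(x)=\{x'\in X':\beta_{x'}(y)=\beta_x(y)\}.
\]
For fixed $y$ these sets partition $X'$ into at most $m$ parts. Hence
\[
\frac1{|X'|}\sum_{x\in X'}\ \sum_{y\text{ special}}\frac1{|X_y(x)|}\le\frac{32m^2}{n-48m}<1 .
\]
Fix $x$ for which the inner sum is less than $1$. The $k$th smallest of the sets $X_y(x)$ then has more than $k$ elements. So we can greedily choose distinct rows $x_y\in X_y(x)$, one for each special column $y$. By \eqref{eq:row},
\[
\sum_{y\text{ ordinary}}\beta(y)+\sum_{y\text{ special}}\bigl(\varphi(L(x_y,y))-\alpha(x_y)\bigr)=h\sigma .
\]
By symmetry, there are distinct ordinary columns $y_x\notin R$, one for each special row $x$, such that
\[
\sum_{x\text{ ordinary}}\alpha(x)+\sum_{x\text{ special}}\bigl(\varphi(L(x,y_x))-\beta(y_x)\bigr)=h\sigma .
\]
The cells $(x_y,y)$ and $(x,y_x)$ form a partial diagonal $D$ that avoids $R$ and meets every special line. Adding the last two equations shows that the left side of \eqref{eq:sol} is $2h\sigma$. This is $0$, because $2\sigma=0$.

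If $h\sigma=0$, then $D$ is a solution, and Theorem \ref{thm:main} gives a balanced diagonal. Therefore $h=\lambda m/|G|$ is odd and $\sigma\ne0$. So $\lambda$ and $m/|G|$ are odd, and $G$ has exactly one element of order $2$. It follows that $m$ is even and that the Sylow $2$-subgroup of $G$ is cyclic of order $q$. Composing the labelling with a surjective homomorphism $G\to\Z_q$, and labelling the special lines arbitrarily, gives the required maps.
\end{proof}

\section{Odd orders}

With arbitrary frequencies there may be rare colours, and $|G|$ need not divide $n$. We deal with this by Kneser's theorem in its form for several summands.

\begin{theorem}[Kneser \cite{Kneser}; see also \cite{Gry}]\label{thm:kneser}
Let $B_1,\dots,B_r$ be nonempty subsets of a finite abelian group, and let $K$ be the stabiliser of $B=B_1+\dots+B_r$. Then
\[
|B|/|K|\ge1+\sum_{i=1}^r\bigl(|B_i+K|/|K|-1\bigr).
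\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:odd}]
We have $t\le1000m^2$, so \eqref{eq:hyp} holds for large $n$. Take the labelling and the set $R$ from Theorem \ref{thm:main}. Put $N=|G|$ and
\[
u=|S|+t+16m\le1100m^2 .
\]
Fix a refinement of $L$. In this proof the symbols of the refinement also count as lines, so that there are three classes of $n$ lines. Any two lines from different classes lie in exactly one cell.

The $t$ symbols of rare colours are called special, and the other symbols ordinary. Let $S_1,S_2,S_3$ be the sets of special rows, columns and symbols. Define $\psi$ on ordinary lines to be $\alpha$ on rows, $\beta$ on columns, and $-\varphi(i)$ on the symbols of colour $i$. Then $\psi$ sums to zero on every cell with three ordinary lines. Let $\nu_j(g)$ be the number of ordinary lines in class $j$ on which $\psi=g$.

\medskip
\noindent\emph{Step 1. Lists for the special lines.}
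For a special line $v$ and $g\in G$, let $w(v,g)$ count the cells of $v$ whose other two lines are ordinary and have $\psi$-sum $-g$. Put
\[
B_v=\{g\in G:w(v,g)\ge2u\}.
\]
We claim that it suffices to find $g_v\in B_v$, for all special lines $v$, such that
\begin{equation}\label{eq:goal}
\sum_{v\text{ special}}g_v+\sum_{v\text{ ordinary}}\psi(v)=0 .
\end{equation}
Indeed, given such elements, choose in turn for each $v$ a cell counted by $w(v,g_v)$, avoiding $R$ and the rows and columns of the earlier cells. Fewer than $2u$ cells of $v$ are excluded, so this is possible. The resulting partial diagonal $D$ meets every special row and column, and uses every special symbol exactly once.

A cell $(v,y)$ in a special row has $\varphi(L(v,y))-\beta(y)=g_v$, and similarly for a special column. A cell $(x,y)$ with special symbol $v$ has $-\alpha(x)-\beta(y)=g_v$. Also, $\psi$ sums to $-\sum_{i\in I}\lambda_i\varphi(i)$ over the ordinary symbols. So \eqref{eq:goal} is exactly \eqref{eq:sol}. Thus $D$ is a solution, and Theorem \ref{thm:main} applies.

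\medskip
\noindent\emph{Step 2. An approximate fractional assignment.}

\begin{claim}\label{clm:frac}
For each class $j$ there are weights $p(v,g)\ge0$ for $v\in S_j$ and $g\in G$, which vanish unless $g\in B_v$, such that
\[
\sum_{v\in S_j}\Bigl|\sum_gp(v,g)-1\Bigr|+\sum_g\Bigl|\sum_{v\in S_j}p(v,g)-\Bigl(\frac nN-\nu_j(g)\Bigr)\Bigr|<\frac1m .
\]
\end{claim}

The argument is the same for each class, so take $j=1$. Put $n^*=n-|S_2|-|S_3|\ge n/2$. Call a cell \emph{clean} if its column and its symbol are ordinary. A row $v$ has $n^*+e(v)$ clean cells, where $e(v)$ counts its cells whose column and symbol are both special. We have $\sum_ve(v)=|S_2||S_3|\le u^2$.

For $k=2,3$ write $\nu_k=(n-|S_k|)/N+f_k$. Then $f_k$ sums to zero, and $\|f_k\|\le7u$ by Lemma \ref{lem:equi}. The number of clean cells whose column and symbol have $\psi$-sum $-g$ is the convolution
\[
(\nu_2*\nu_3)(-g)=\frac{nn^*+|S_2||S_3|}N+(f_2*f_3)(-g).
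\]
Those lying in ordinary rows are precisely the clean cells of the ordinary rows with label $g$. Subtracting them gives
\[
\sum_g\Bigl|\sum_{v\in S_1}w(v,g)-n^*\Bigl(\frac nN-\nu_1(g)\Bigr)\Bigr|\le u^2+49u^2+u^2 .
\]
We also have $\sum_{v\in S_1}|\sum_gw(v,g)-n^*|\le u^2$.

Put $p(v,g)=w(v,g)/n^*$ if $g\in B_v$, and $p(v,g)=0$ otherwise. The discarded values of $w$ sum to at most $2u^2m$. So the expression in the claim is at most
\[
\frac{52u^2+4u^2m}{n^*}\le\frac{112u^2m}n\le\frac{112\cdot1100^2m^5}n<\frac1m,
\]
because $n\ge25^6m^6$. This proves the claim. In particular, every $B_v$ is nonempty.

\medskip
\noindent\emph{Step 3. Passing to a quotient.}
Let $K$ be the stabiliser of $B=\sum_vB_v$, where an empty sum is $\{0\}$. Since $B+K=B$, it is enough to satisfy \eqref{eq:goal} in $\overline G=G/K$. Put $\overline N=|\overline G|$, and let $\overline B_v$ be the image of $B_v$. For $g\in\overline G$ let $\overline\nu_j(g)$ be the sum of $\nu_j$ over the coset $g$, and put
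\[
b_j(g)=n/\overline N-\overline\nu_j(g).
\]
Summing over cosets shows that Claim \ref{clm:frac} also holds in $\overline G$, with lists $\overline B_v$ and targets $b_j(g)$.

We show that $\overline N$ divides $n$. For each $j$, consider the bipartite graph between $S_j$ and $\overline G$ that joins $v$ to the elements of $\overline B_v$. Take a component with vertex sets $U\subseteq S_j$ and $J\subseteq\overline G$. Then $J$ is nonempty, and the claim gives
\[
\Bigl||U|-\sum_{g\in J}b_j(g)\Bigr|<\frac1m\le\frac1{\overline N}.
\]
Hence $|J|n/\overline N$ is an integer.

Suppose that $\overline N\nmid n$. Then $|J|\ge2$ for every component, so there are at most $\overline N/2$ components. The graph therefore has at least $|S_j|+\overline N/2$ edges, that is,
\[
\sum_{v\in S_j}(|\overline B_v|-1)\ge\overline N/2 .
\]
Adding over the three classes and applying Theorem \ref{thm:kneser} gives $|B|/|K|>\overline N$, which is impossible.

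\medskip
\noindent\emph{Step 4. An exact assignment.}
The numbers $b_j(g)$ are now integers with sum $|S_j|$. By Claim \ref{clm:frac} they exceed $-1$, so they are nonnegative. For $U\subseteq S_j$, put $J=\bigcup_{v\in U}\overline B_v$. The claim gives $|U|<\sum_{g\in J}b_j(g)+1$, and so $|U|\le\sum_{g\in J}b_j(g)$.

By Hall's theorem, we can choose $g_v\in\overline B_v$ for $v\in S_j$ so that each $g\in\overline G$ is chosen exactly $b_j(g)$ times. Every element of $\overline G$ then labels exactly $n/\overline N$ lines in each class. The left side of \eqref{eq:goal}, taken in $\overline G$, is
\[
\frac{3n}{\overline N}\sum_{g\in\overline G}g .
\]
Since $\overline N$ divides the odd number $n$, the group $\overline G$ has odd order, and its elements sum to zero. This proves \eqref{eq:goal}, and with it the theorem.
\end{proof}

\section{Concluding remarks}

Conjecture \ref{conj} remains open for $\lambda<10^4m$, a range that includes Ryser's conjecture, and also for bounded $n$. We have not optimised the constants or the exponent $1/6$.

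Lemma \ref{lem:ext} is not the reason for the bound $m=O(\sqrt n)$, since Theorem \ref{thm:RBS} holds with $\varepsilon$ a negative power of $\log n$. The main difficulty beyond this bound is that an absorber with $\Theta(m)$ cells could exhaust a colour. That colour would then have to be treated as special. With more than $\sqrt n$ special columns and symbols, every row may contain a cell lying in two special lines, and the three classes can no longer be handled separately as in Section 5. It would be interesting to prove Conjecture \ref{conj} for $\lambda\ge n^{\varepsilon}$ for every fixed $\varepsilon>0$.

\end{document}
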